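\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rr}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lf}{\mathsf{L}}
\newcommand{\rt}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\title[Orbits of closed curves on a surface with boundary]{Orbits of closed curves of bounded length and self-intersection on a surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact hyperbolic surface with non-empty geodesic boundary. We count the mapping class group orbits of closed geodesics that have at most $K$ self-intersections and a representative of length at most $L$. Sapir bounded this number above and below by exponentials that do not match. We find the exact exponent for all $L$ and $K$, and an asymptotic formula whenever $L=O(\sqrt K)$. We also show that the shortest curve in a typical orbit has length $c\sqrt K\log K+O(\sqrt K)$, where $c=l(\partial X)/(\pi\sqrt{2|\chi(X)|})$. The main tool is a stability inequality relating the entropy, length and self-intersection number of a geodesic current.
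\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main question}
Throughout, $\S$ is a compact, connected, oriented surface with non-empty boundary and Euler characteristic $\chi<0$, and $X$ is a hyperbolic metric on $\S$ with geodesic boundary. Closed geodesics are primitive and unoriented. We write $l(\gamma)$ for the length of $\gamma$ and $i(\gamma)$ for its number of self-intersections. Elements of the mapping class group $\Mod_\S$ preserve orientation and need not fix the boundary pointwise. The finite group $\Aut(X)$ is the stabilizer of $X$.

Following Sapir \cite{Sap}, let $\G^c(L,K)$ be the set of closed geodesics with $l(\gamma)\le L$ and $i(\gamma)\le K$. Let $\Oo(L,K)$ be the set of $\Mod_\S$ orbits that meet $\G^c(L,K)$, and let $\Oo(\cdot,K)=\bigcup_L\Oo(L,K)$. The main theorem of \cite{Sap} states that
\[
\log\#\Oo(L,K)\le d_\S\sqrt K\,\min\Big\{\log\Big(d_X\frac L{\sqrt K}+d_X\Big),\ \log\big(d_\S\sqrt K\big)\Big\}
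\]
for some constants $d_\S$ and $d_X$. It is accompanied by a lower bound of order $\min\{L,\sqrt K\}$.

\begin{ques}\label{q:main}
What is the true size of $\Oo(L,K)$ when $L$ and $K$ are both large?
\end{ques}

\subsection{Main results}
Length and self-intersection number extend to geodesic currents $\mu$, where they are homogeneous of degrees one and two. A current also has an entropy $h(\mu)$, which is $l(\mu)$ times the entropy of the associated invariant probability measure of the geodesic flow. Let $\delta\in(0,1)$ be the critical exponent of $X$. Put
\[
\Theta(s)=\sup_{i(\mu)>0}\frac{h(\mu)-s\,l(\mu)}{\sqrt{i(\mu)}},\qquad
\Phi(L,K)=\min_{0\le s\le\delta}\big(sL+\Theta(s)\sqrt K\big).
\]
Let $a=\pi\sqrt{2|\chi|}$, and let $t_X$ be the value of $l/\sqrt i$ on the measure of maximal entropy. We write $A\approx B$ if $A/B$ lies between positive constants.

\begin{theorem}\label{thm:rate}
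As $L$ and $K$ tend to infinity, with no relation between them,
\[
\log\#\Oo(L,K)\sim\Phi(L,K).
\]
The function $\Theta$ is strictly convex and $C^1$ on $(0,\delta]$, with $\Theta(0)=a$ and $\Theta(\delta)=0$. We have $\Phi(L,K)=\delta L$ exactly when $L\le t_X\sqrt K$. For larger $L$,
\begin{equation}\label{eq:deficit}
a\sqrt K-\Phi(L,K)\approx\sqrt K\exp\Big(-\frac{aL}{2\,l(\partial X)\sqrt K}\Big).
\end{equation}
\end{theorem}

So the length bound affects the exponent for every finite value of $L/\sqrt K$. In that whole range we obtain an asymptotic formula for the count itself.

\begin{theorem}\label{thm:asymp}
There are a constant $\sigma_X>0$ and a continuous function $C_X:(0,\delta]\to(0,\infty)$ with the following property. Let $L,K\to\infty$ with $L=O(\sqrt K)$, and put $x=(L-t_X\sqrt K)/\sqrt L$. Then
\[
\#\Oo(L,K)\sim\frac{\#\G^c(L,K)}{\#\Aut(X)}.
\]
\begin{enumerate}
\item[(a)] If $x$ is bounded above, then
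\[
\#\G^c(L,K)\sim\frac{e^{\delta L}}{2\delta L}\int_{x/\sigma_X}^\infty\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy .
\]
\item[(b)] If $x\to+\infty$, and $s\in(0,\delta)$ solves $-\Theta'(s)=L/\sqrt K$, then
\[
\#\G^c(L,K)\sim\frac{C_X(s)}{\Theta(s)}\cdot\frac{e^{sL+\Theta(s)\sqrt K}}{L^{3/2}} .
\]
\end{enumerate}
\end{theorem}

Every sequence with $L=O(\sqrt K)$ has a subsequence of type (a) or (b). The last theorem locates the length at which almost all orbits have appeared.

\begin{theorem}\label{thm:threshold}
Let $K\to\infty$ and
\[
L=\frac{l(\partial X)}{\pi\sqrt{2|\chi|}}\sqrt K\log K+x\sqrt K .
\]
Then $\#\Oo(L,K)/\#\Oo(\cdot,K)$ tends to $0$ if $x\to-\infty$, and to $1$ if $x\to+\infty$.
\end{theorem}

Sapir asked whether $\#\Oo(\kappa\sqrt K,K)/\#\Oo(\cdot,K)\to1$ \cite[Question 2]{Sap}. On a surface with boundary the answer is no. By Theorem \ref{thm:rate} the ratio is exponentially small in $\sqrt K$ for every $\kappa$, and Theorem \ref{thm:threshold} gives the correct scale. Theorem \ref{thm:asymp} also answers \cite[Question 1]{Sap} for these surfaces when $L=O(\sqrt K)$.

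\subsection{Other results of interest}
The self-intersection form on currents is indefinite, so there is no evident reason for the supremum defining $\Theta$ to be attained on a single ray. We show that it is.

\begin{prop}\label{prop:unique}
For $0<s<\delta$, the functional $\F_s=h-s\,l-i$ has a unique maximizer $\mu_s$ among geodesic currents. It is a multiple of the Gibbs measure of a H\"older potential.
\end{prop}

The proof of Theorem \ref{thm:asymp} shows that when $L/\sqrt K\to-\Theta'(s)$, a random element of $\G^c(L,K)$ converges projectively to $\mu_s$.

\section{Background and idea of proof}

\subsection{Prior work on Question \ref{q:main}}
For closed surfaces, Aougab and Souto \cite{AS} improved Sapir's bounds to $\log\#\Oo(\cdot,K)\approx\sqrt K$. Basmajian and Parlier \cite{BP} found the asymptotic number of orbits with a representative of length at most $L$ on a closed surface, with no bound on self-intersections. Our passage from geodesics to orbits follows theirs.

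Torkaman \cite{Tor} bounded the entropy of a current in terms of its self-intersection number. The closest result to ours is due to Parlier \cite{Par}. For surfaces with boundary he bounds $\#\G^c(L,K)$ by a polynomial in $L$ times $e^{\sqrt2\,a\sqrt K}$. His proof orders strands by their forward endpoints and counts partitions, and both devices appear below. He asks whether the exponential growth rate in $L$ for $K=\eps L^2$ is asymptotic to $a\sqrt\eps$ as $\eps\to0$. For closed geodesics on a surface with boundary, Theorem \ref{thm:asymp} shows that this rate is $\Phi(1,\eps)$, and \eqref{eq:deficit} gives a positive answer.

Fluctuations of self-intersection numbers were studied by Lalley \cite{Lal} and by Chas and Lalley \cite{ChL}. Part (a) of Theorem \ref{thm:asymp} is an analogue of their central limit theorems.

\subsection{Further questions}
We do not treat closed surfaces. When $L/\sqrt K\to\infty$ we determine the exponent and the threshold, but not an asymptotic equivalent for $\#\Oo(L,K)$. In particular, the following is left open.

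\begin{ques}
Does the ratio in Theorem \ref{thm:threshold} converge when $x$ is fixed?
\end{ques}

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$. The constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. They depend on $X$ and, when $s$ is present, on a positive lower bound for $s$. We put $(q)_n=(1-q)\cdots(1-q^n)$.

\subsection{Idea of proof}
In Section \ref{sec:words} we describe multicurves by their subword counts and obtain a product formula for their self-intersection generating function.

In Section \ref{sec:extremal} we show that a maximizer of $\F_s$ is a Gibbs measure whose transition probabilities are monotone along the circle at infinity. This gives a stability inequality, which implies both uniqueness and non-degeneracy of the maximizer.

In Section \ref{sec:laplace} we count geodesics near $\mu_s$ by Laplace's method, in the spirit of Bolthausen \cite{Bol}. This proves Theorem \ref{thm:asymp}.

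When $L$ is much larger than $\sqrt K$, most of the length is spent winding around the boundary. The product formula measures this winding for multicurves. Section \ref{sec:conn} transfers such estimates to single curves, and Section \ref{sec:threshold} deduces Theorems \ref{thm:threshold} and \ref{thm:rate}.

\section{Words and geodesics}\label{sec:words}

\subsection{Words and currents}
Cut $X$ into right-angled hexagons along $E=3|\chi|$ disjoint arcs, called \textbf{seams}. Let $\tau$ be the train track with one switch on each seam, and one branch parallel to each boundary side of each hexagon. It has $2E$ branches, and two branches meet each side of each switch.

A \textbf{word} $u$ is a finite oriented train path. Its length is $|u|$ and its reverse is $\bar u\ne u$. Words of length zero are oriented switches. A word can be extended backwards by a branch arriving from the left or the right, giving $\lf u$ and $\rt u$. It can be extended forwards by a branch leaving to the left or the right, giving $u\lf$ and $u\rt$. The reverse of $\lf u\rt$ is $\lf\bar u\rt$.

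Closed geodesics correspond to primitive cyclic words up to reversal. A \textbf{multicurve} is a finite sum of closed geodesics, which may cross, repeat or be boundary components. We write $\gamma[u]$ for the number of occurrences of $u$ and $\bar u$ in $\gamma$. A \textbf{current} is a system of non-negative numbers with
\[
\mu[u]=\mu[\bar u]=\mu[\lf u]+\mu[\rt u]=\mu[u\lf]+\mu[u\rt].
\]
The integer-valued currents are exactly the multicurves.

Two lifted geodesics cross precisely when their train paths share a maximal subpath at whose ends they exchange sides \cite{CoL}. Therefore
\begin{equation}\label{eq:i}
i(\mu)=\frac12\sum_u\mu[\lf u\rt]\,\mu[\rt u\lf].
\end{equation}
This function is continuous on currents \cite{Bon}. We write $i_{<k}$ and $i_{\ge k}$ for the parts of the sum with $|u|<k$ and $|u|\ge k$, and we use the same formulas for differences of currents. The intersection form $\iota$ is the symmetric bilinear form with $\iota(\mu,\mu)=2i(\mu)$.

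Let $\Sigma$ be the shift space of forward infinite words. A current is an invariant measure on $\Sigma$ that counts both orientations. Thus $l(\mu)=\frac12\int f_X\,d\mu$, where the H\"older function $f_X$ is the Busemann increment along the first branch. Likewise $h(\mu)$ is half the homogeneous entropy of $\mu$ under the shift. It is additive, upper semicontinuous and $\Mod_\S$-invariant. It is the decreasing limit of the continuous functions $h_k$ obtained by conditioning a letter on $k$ adjacent letters.

The shift is irreducible, of period one or two. If the period is two, the standard results quoted below are applied to its square. Periodic words then have even length, sums over periodic points gain a factor two, and series over time are summed in consecutive pairs. We suppress this from the notation.

\subsection{A product formula}
For a multicurve $\gamma_0$, let $\mathcal C_k(\gamma_0)$ be the finite set of multicurves that agree with $\gamma_0$ on all words of length at most $k+1$. A primed product contains one word from each pair $u,\bar u$.

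\begin{lem}\label{lem:product}
For every $k\ge0$,
\[
\sum_{\gamma\in\mathcal C_k(\gamma_0)}q^{i(\gamma)}
=q^{i_{<k}(\gamma_0)}\,\frac{\prod'_{|u|=k}(q)_{\gamma_0[u]}}{\prod'_{|u|=k+1}(q)_{\gamma_0[u]}} .
\]
Moreover, weight $\gamma\in\mathcal C_k(\gamma_0)$ by $q^{i(\gamma)}$, with $0<q<1$. For $|u|=k$, the $2\times2$ matrix $x_{AB}=\gamma[AuB]$ then has probability proportional to $q^{x_{\lf\rt}x_{\rt\lf}}/\prod(q)_{x_{AB}}$.
\end{lem}

\begin{proof}
To extend the counts to words of length $k+2$, we choose such a matrix, with prescribed row and column sums, for each pair $u,\bar u$ of length $k$. Every choice can be extended indefinitely, so it comes from a multicurve. The $q$-Vandermonde identity \cite[Chapter 3]{And} says that
\[
\sum_x\frac{q^{x_{\lf\rt}x_{\rt\lf}}}{\prod(q)_{x_{AB}}}
=\frac{(q)_{\gamma_0[u]}}{(q)_{\gamma_0[\lf u]}(q)_{\gamma_0[\rt u]}(q)_{\gamma_0[u\lf]}(q)_{\gamma_0[u\rt]}} .
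\]
Multiply over $u$. Each pair of words of length $k+1$ occurs twice in the denominators. So the right side of the lemma at level $k$ is the sum of the right sides at level $k+1$, over all extensions.

For large $k$, the classes contained in a given finite set are singletons, and each word that occurs has a unique extension. Both sides then equal $q^{i(\gamma_0)}$. Downward induction proves both claims.
\end{proof}

For $q=e^{-\beta}$ with $0<\beta<\frac12$, comparison with an integral gives
\begin{equation}\label{eq:dilog}
\beta\log(q)_n=\Li(e^{-\beta n})-\tfrac{\pi^2}6+O\big(\beta\log\tfrac1\beta\big).
\end{equation}

\begin{cor}\label{cor:types}
There is a current $\mu'$ that agrees with $\beta\gamma_0$ on words of length at most $k+1$ and satisfies
\[
\log\sum_{\gamma\in\mathcal C_k(\gamma_0)}e^{-\beta i(\gamma)}\le\frac{h(\mu')-i(\mu')}\beta+O\big(2^k\log\tfrac1\beta\big).
\]
\end{cor}

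\begin{proof}
By \eqref{eq:dilog}, the left side equals $D/\beta$ up to the stated error, where $D$ depends only on $k$ and $\beta\gamma_0$. As $q\to1$, Lemma \ref{lem:product} expresses $\#\mathcal C_j(\gamma)$ as the square root of a product of binomial coefficients. Hence $\#\mathcal C_j(\gamma)\le e^{h_j(\gamma)}$.

Fix $j\ge k$, replace $(\gamma_0,\beta)$ by $(M\gamma_0,\beta/M)$, and let $M\to\infty$. The number of classes $\mathcal C_j$ involved is polynomial in $M$. So $D\le\max(h_j-i_{<j})$, the maximum being over the compact set of currents with the prescribed counts. These continuous functions decrease to $h-i$, so $D\le\max(h-i)$.
\end{proof}

\subsection{Length bounds}
Smooth the crossings of a multicurve $\gamma$ inside each hexagon, keeping the number of arcs of each type. The result is the simple multicurve with the same branch weights. We write it as
\[
\alpha(\gamma)+\sum_jm_j(\gamma)\,\partial_j,
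\]
where the $\partial_j$ are the boundary components and $\alpha(\gamma)$ contains none of them. Thus $m_j$ is the least weight of a branch along $\partial_j$.

A \textbf{crossover} is a word $\lf v\rt$ or $\rt v\lf$ with $|v|=0$. The boundary components are the only closed geodesics without one.

\begin{lem}\label{lem:length}
A multicurve $\gamma$ has $O\big(l(\alpha)+\sqrt{i(\gamma)}\big)$ crossovers, and
\[
l(\alpha)\le l(\gamma)-\sum_jm_j\,l(\partial_j)\lesssim l(\alpha)+\sqrt{i(\gamma)} .
\]
\end{lem}

\begin{proof}
The difference $\gamma[\lf v\rt]-\gamma[\rt v\lf]=\gamma[\lf v]-\gamma[v\lf]$ depends linearly on the branch weights and vanishes on boundary components. So it is $O(l(\alpha))$. The product of the same two counts is at most $i(\gamma)$. This proves the first claim.

Smoothing does not increase length, which gives the lower bound. For the upper bound, replace each branch $e$ by the parallel boundary side, of length $l_e$, and insert a seam at each crossover. This gives
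\begin{equation}\label{eq:upperlength}
l(\gamma)\le\sum_e l_e\,\gamma[e]+C\sum_{u\text{ a crossover}}\gamma[u].
\end{equation}
The first sum is $\sum m_jl(\partial_j)+O(l(\alpha))$.
\end{proof}

Weighted multicurves are dense, so \eqref{eq:upperlength} holds for all currents.

\section{The extremal current}\label{sec:extremal}

We prove a quantitative form of Proposition \ref{prop:unique}.

\begin{prop}\label{prop:stable}
For $0<s<\delta$, the functional $\F_s$ has a maximizer $\mu$. It satisfies $\F_s(\mu)=i(\mu)>0$. For every current $\mu'$ and every word $u$,
\[
\F_s(\mu)-\F_s(\mu')\ge c^{|u|+1}\min\big\{1,(\mu'[u]-\mu[u])^2\big\}.
\]
\end{prop}

\subsection{Maximizers are Gibbs measures}
Currents with $i=0$ have zero entropy, because simple geodesics have only polynomially many subwords of each length \cite{BS}. By compactness, $i\gtrsim l^2$ on the cone where $h\ge sl$. So $\F_s$ attains its maximum, at a current $\mu$ of bounded mass. Small multiples of the measure of maximal entropy show that the maximum is positive.

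Order the set $\Sigma_v$ of infinite words starting at the oriented switch $v$ from left to right. For $x\in\Sigma_v$ put
\[
\psi_\mu(\lf x)=\mu\{\rt y:y<x\},\qquad\psi_\mu(\rt x)=\mu\{\lf y:y>x\}.
\]
By \eqref{eq:i}, $\iota(\mu,\mu')=\frac12\int\psi_\mu\,d\mu'$.

\begin{lem}\label{lem:gibbs}
The function $f=sf_X+\psi_\mu$ is H\"older and $-f$ has pressure zero. The current $\mu$ is a multiple of the Gibbs probability measure $P$ of $-f$, and $P[u]\lesssim\rho^{|u|}$.
\end{lem}

\begin{proof}
Adding a small multiple of $\mu'$ to $\mu$ shows that
\begin{equation}\label{eq:H}
H(\mu'):=s\,l(\mu')+\iota(\mu,\mu')-h(\mu')\ge0.
\end{equation}
Rescaling $\mu$ shows that $H(\mu)=0$. Reversal preserves each term, so \eqref{eq:H} holds for all invariant measures. Thus $\mu$ is proportional to an equilibrium state of $-f$, and the pressure is zero.

Let $u$ end at $v$, and let $x<x'$ in $\Sigma_v$. The first $|u|$ terms of the Birkhoff sums of $\psi_\mu$ at $ux$ and $ux'$ differ by the masses of disjoint sets of paths through $v$. So the sums differ by at most $\mu[v]$. Hence $\mathsf f(u)=\inf_{[u]}S_{|u|}f$ is additive under concatenation up to a bounded error. Such an almost additive potential has a unique equilibrium state, which at pressure zero satisfies $P[u]\approx e^{-\mathsf f(u)}$ \cite{Bar}. As $\psi_\mu\ge0$, we get $P[u]\lesssim e^{-cs|u|}$. This makes $\psi_\mu$ H\"older.
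\end{proof}

Let $p(\lf x)$ and $p(\rt x)$ be the conditional probabilities, under $P$, of the letter that precedes $x$. They lie in $[1-\rho,\rho]$. On $\Sigma_v$ define
\[
\theta(x)=\log\frac{p(\rt x)}{p(\lf x)},\qquad t(x)=\mu\{y\in\Sigma_v:y<x\}.
\]
We regard $\Sigma_v$ as a Cantor set in the circle at infinity. The gap between the cylinders $[u\lf]$ and $[u\rt]$ has \textbf{depth} $|u|$.

\begin{lem}\label{lem:monotone}
The function $\theta-t$ is non-decreasing on $\Sigma_v$. Across a gap of depth $k$ it increases by at least $c^{k+1}$.
\end{lem}

\begin{proof}
Let $\pi_x$ be the conditional law of the past $z=\cdots z_2z_1$, given the future $x$. Pasts are also ordered from left to right. For $x<x'$, the density $d\pi_{x'}/d\pi_x$ is proportional to
\[
\exp\sum_{j\ge1}\big(f(z_j\cdots z_1x)-f(z_j\cdots z_1x')\big)=\exp\big(sG_X(z)+G_\mu(z)\big).
\]
The two sums telescope. Up to additive constants, and identifying words with their endpoints at infinity,
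\begin{equation}\label{eq:G}
G_X(z)=2\log\frac{|z-x|}{|z-x'|},\qquad G_\mu(z)=2\mu\{(z',y):z'<z,\ x<y<x'\}.
\end{equation}
Here $\mu$ has been extended to bi-infinite words. Both functions are non-decreasing in $z$. Conditioning on whether $z_1$ is $\lf$ or $\rt$, we obtain
\begin{equation}\label{eq:thetadiff}
\theta(x')-\theta(x)\ge s\Big(\min_{\rt}G_X-\max_{\lf}G_X\Big)+\log\frac{\Ex_{\pi_x}[e^{G_\mu}\mid\rt]}{\Ex_{\pi_x}[e^{G_\mu}\mid\lf]},
\end{equation}
and both terms are non-negative.

Suppose $x$ and $x'$ bound a gap of depth $k$. Then $t(x)=t(x')$. The first term is $2s$ times the logarithm of the cross-ratio of two distinct boundary lines of the universal cover, at distance $O(k+1)$ from each other. So it is at least $c^{k+1}$.

Suppose next that $x$ and $x'$ lie in one cylinder of length $k$, and put $\Delta=t(x')-t(x)$. The measures $\pi_y$ for $y$ in this cylinder agree up to a factor $1+O(\rho^k)$. Hence $G_\mu=2\Delta(U+O(\rho^k))$, where $U(z)=\pi_x\{z'<z\}$ is uniform on $[0,1]$ under $\pi_x$. The events $\lf$ and $\rt$ cut $[0,1]$ into two intervals, whose midpoints differ by $\frac12$. So the second term in \eqref{eq:thetadiff} is $\Delta(1+O(\rho^k))$.

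Finally, divide an arbitrary interval into pieces of these two kinds and let $k\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}
Every current is a limit of non-atomic currents whose entropies converge to its own. So we may assume that $\mu'$ has no atoms. Put $\xi=\mu'-\mu$. From \eqref{eq:H} we get $\F_s(\mu)=i(\mu)$ and
\begin{equation}\label{eq:gap}
\F_s(\mu)-\F_s(\mu')=H(\mu')+i(\xi).
\end{equation}
On $\Sigma_v$ let
\[
A(x)=\xi\{\rt y:y<x\},\qquad B(x)=\xi\{\lf y:y>x\},\qquad z=A-B.
\]
Then $2i(\xi)=\sum_v\int B\,dA$. The restriction of $\mu'$ to $\Sigma_v$ is $dt+dz$.

Let $p'$ denote the conditional probabilities of $\mu'$. Since $\log p$ is cohomologous to $-f$, Rokhlin's formula gives $2H(\mu')=\int\log(p'/p)\,d\mu'$. Replacing $p'$ by any other conditional probabilities $\tilde p$ can only decrease this integral. We choose $\tilde p$ so that
\[
\log\frac{\tilde p(\rt x)}{\tilde p(\lf x)}=\theta(x)+z(x).
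\]
Write $\Lambda(\theta)=\log(1+e^\theta)$, so that $p(\rt x)=\Lambda'(\theta)$. We get
\[
2H(\mu')\ge\sum_v\int z\,\big(dA+\Lambda'(\theta)\,dt\big)-\big(\Lambda(\theta+z)-\Lambda(\theta)\big)(dt+dz).
\]
Now set
\[
V(\theta,z)=\int_0^z\big(\Lambda(\theta+y)-\Lambda(\theta)\big)\,dy .
\]
Then $V_\theta=\Lambda(\theta+z)-\Lambda(\theta)-z\Lambda'(\theta)\ge0$. The integrand above is $z\,dA-V_\theta\,dt-V_z\,dz$. Adding $2i(\xi)$ gives
\begin{equation}\label{eq:calib}
2\big(H(\mu')+i(\xi)\big)\ge\sum_v\int A\,dA-V_\theta\,dt-V_z\,dz .
\end{equation}

Fill in the gaps of $\Sigma_v$, interpolating $\theta$ linearly and keeping $t,A,B$ constant. Attach a ray at each end, on which $\theta$ continues to $-\infty$ or $+\infty$ and the other functions are constant. All of these functions are now continuous and locally of bounded variation.

At the right end, $z$ and $A$ both equal $\xi[\rt v]$. Also $V(-\infty,z)=0$ and $V(+\infty,z)=z^2/2$. Therefore
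\[
\int V_\theta\,d\theta+V_z\,dz=\tfrac12\xi[\rt v]^2=\int A\,dA .
\]
Substituting in \eqref{eq:calib} and using \eqref{eq:gap}, we find
\[
\F_s(\mu)-\F_s(\mu')\ge\frac12\sum_v\int V_\theta(\theta,z)\,d(\theta-t).
\]
By Lemma \ref{lem:monotone}, $d(\theta-t)$ is a positive measure. For bounded $\theta$ we have $V_\theta\gtrsim\min\{1,z^2\}$. Finally, $\xi[u]$ is the difference between the values of $z$ on the two gaps or rays adjacent to $[u]$, and those gaps have depth less than $|u|$. This proves Proposition \ref{prop:stable}, and with it Proposition \ref{prop:unique}. \qed

\subsection{Consequences}\label{sec:conseq}
Write $\mu_s=\eps_s\nu_s$, where $\nu_s=2P_s$ is normalized to have word length one. Let $P_\delta$ be the Gibbs measure of $-\delta f_X$, and put $\nu_\delta=2P_\delta$ and $\eps_\delta=0$.

The zero current is the only maximizer of $\F_\delta$. So uniqueness and compactness show that $\mu_s$ is continuous on $(0,\delta]$. The uniform bound $P_s[u]\lesssim\rho^{|u|}$ then shows that $\psi_{\mu_s}$ varies continuously in a H\"older norm. The same follows for $P_s$ and $\psi_{\nu_s}$.

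\begin{lem}\label{lem:nonlattice}
Let $0<s\le\delta$. If all periodic sums of $c_1f_X+c_2\psi_{\nu_s}+c_3$ are integers, then $c_1=c_2=0$.
\end{lem}

\begin{proof}
By Liv\v sic's theorem the function is a continuous coboundary modulo one. So for any $x<x'$, the function $c_1G_X+c_2G_{\nu_s}$ from \eqref{eq:G} is constant modulo one. If $x,x'$ bound a deep gap, then $G_{\nu_s}$ is constant, while $G_X$ has small non-zero oscillation. Hence $c_1=0$. Taking $x,x'$ to be the ends of a long cylinder gives $c_2=0$ in the same way.
\end{proof}

Optimizing $\F_s$ along rays gives
\[
F(s):=\max\F_s=i(\mu_s)=\Theta(s)^2/4 .
\]
It also shows that the supremum defining $\Theta(s)$ is attained only on the ray of $\nu_s$. So the convex function $\Theta$ is $C^1$ on $(0,\delta]$, with
\[
-\Theta'(s)=l(\nu_s)/\sqrt{i(\nu_s)},\qquad-\Theta'(\delta)=t_X .
\]
A Gibbs measure determines its potential of pressure zero up to a coboundary. By Lemma \ref{lem:nonlattice} the $\nu_s$ are therefore distinct, so $\Theta$ is strictly convex.

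The pressure equation gives $\delta-s\lesssim\eps_s$. So the potentials of $P_s$ and $P_\delta$ differ by $O(\eps_s)$, and
\begin{equation}\label{eq:lip}
-\Theta'(s)-t_X\lesssim\eps_s .
\end{equation}

We will also need the second variation. Let $\langle\cdot,\cdot\rangle$ be the asymptotic covariance of Birkhoff sums under $P_s$. Let $\mathcal H$ be the Hilbert space generated by the functions $1_u+1_{\bar u}$ for this inner product. For $G\in\mathcal H$ put $\xi_G[u]=\langle G,1_u+1_{\bar u}\rangle$.

\begin{lem}\label{lem:hessian}
Fix $s\in(0,\delta)$. Then $|i_{\ge m}(\xi_G)|\lesssim\rho^m\|G\|^2$. Moreover, for all $G\in\mathcal H$ and $r\in\mathbb R$,
\[
\tfrac12\|G\|^2+\eps_s\,i(\xi_G+r\nu_s)\ge c(s)\big(\|G\|^2+r^2\big),\qquad c(s)>0.
\]
\end{lem}

\begin{proof}
Exponential mixing of cylinders gives $\|\sum_{|u|=k}c_u1_u\|^2\lesssim k\sum c_u^2P_s[u]$. By duality, $\sum_{|u|=k}\xi_G[u]^2\lesssim k\rho^k\|G\|^2$. This proves the first claim. It also shows that the quadratic form in the second claim is a compact perturbation of a coercive one. So it suffices to show that this form is positive definite.

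Let $G$ be a finite combination of the generators. Let $P^y$ be the Gibbs measure of $-f+yG$, which is invariant under reversal, and take $\mu'=2\eps_s(1+yr)P^y$. As $y\to0$,
\[
H(\mu')=\tfrac12\eps_sy^2\|G\|^2+O(y^3),\qquad(\mu'-\mu_s)[u]=\eps_sy(\xi_G+r\nu_s)[u]+O(y^2).
\]
The last error is at most $C_Gy^2(|u|+1)^2e^{C_G|y||u|}P_s[u]$, so we may expand \eqref{eq:i} term by term.

By \eqref{eq:gap} and Proposition \ref{prop:stable}, the form is at least $\eps_sc^{|u|+1}(\xi_G+r\nu_s)[u]^2$ for every $u$. This extends to all of $\mathcal H$ by continuity. If all these numbers vanish, then $r=0$ because $\xi_G$ has total mass zero, and hence $G=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:laplace}

We begin with part (b). Suppose that $L=-\Theta'(s)\sqrt K$, with $s$ bounded away from zero. Section \ref{sec:small} will show that this covers the stated range. Passing to a subsequence, assume that $s\to s_\infty\in(0,\delta]$.

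Drop the subscript $s$. Define $N\approx L$ and $\beta$ by
\[
l(N\nu)=L,\qquad i(N\nu)=K,\qquad\beta=\eps/N .
\]
Then $\Phi=\Phi(L,K)=sL+2\beta K$ and $F(s)=\beta^2K$. By \eqref{eq:lip}, $\eps\sqrt N\to\infty$. For a closed geodesic $\gamma$ put
\[
y_1=l(\gamma-N\nu),\quad y_2=\iota(\nu,\gamma-N\nu),\quad Q=\frac{i(\gamma-N\nu)}N,\quad\omega=e^{-s\,l(\gamma)-\iota(\mu,\gamma)} .
\]
Thus $\omega$ is the Gibbs weight $e^{-S_nf}$ of the periodic word, whose length we call $n$. We have $i(\gamma)=K+N(y_2+Q)$, and so
\begin{equation}\label{eq:tilt}
\#\G^c(L,K)=e^{\Phi}\sum_\gamma\omega\,e^{sy_1+\eps y_2}\,\mathbf 1\{y_1\le0,\ y_2\le-Q\}.
\end{equation}
Words with $n\le cN$ are too few to matter, so we assume $n\approx N$. The sum will be evaluated by a local limit theorem. The work lies in controlling $Q$.

\subsection{Most geodesics are close to the extremal current}

\begin{lem}\label{lem:tame}
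For some $c>0$, all but $e^{\Phi-N^c}$ elements of $\G^c(L,K)$ satisfy $|\beta\gamma[u]-\mu[u]|\le N^{-c}$ for every word $u$.
\end{lem}

Geodesics that satisfy these inequalities will be called \textbf{tame}.

\begin{proof}
Choose $k$ with $2^k\approx\sqrt N$. The set $\G^c(L,K)$ meets $e^{O(\sqrt N\log N)}$ classes $\mathcal C_k$. Take one of them, and let $\mu'$ be given by Corollary \ref{cor:types}. All lengths in the class equal $l(\mu')/\beta+O(N\rho^k)$. So the number of elements of $\G^c(L,K)$ in the class is at most
\[
\sum_{\mathcal C_k}e^{s(L-l(\gamma))+\beta(K-i(\gamma))}\le\exp\Big(\Phi-\frac{\F_s(\mu)-\F_s(\mu')}\beta+O(N^{1-c_1})\Big),
\]
for some $c_1\in(0,\frac12)$. Since $1/\beta\gtrsim N$, Proposition \ref{prop:stable} gives the claim for all words with $|u|\le c_2\log N$, if $c_2$ is small. A longer word occurs no more often than its initial subword of that length, whose $\mu$-mass is $O(N^{-c})$. So the claim holds for all words after decreasing $c$.
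\end{proof}

\subsection{Short words}
Put $\gamma^\circ=\gamma-n\nu$ and $n=N+r\sqrt N$. For fixed $m$, let $Q_m=Q-i_{\ge m}(\gamma^\circ)/N$. This is a quadratic form in $r$ and the vector
\[
\zeta=N^{-1/2}\big(l(\gamma^\circ),\ \iota(\nu,\gamma^\circ),\ (\gamma^\circ[u])_{|u|\le m+1}\big)=N^{-1/2}S_n\mathbf f,
\]
where $\mathbf f$ is a vector of centered H\"older functions.

We use the following facts from \cite[Chapters 4 and 5]{PP}. Write $\sum^{(n)}$ for a sum over points of period $n$. For small complex $z$,
\[
{\sum}^{(n)}\omega\,e^{z\cdot S_n\mathbf f}=e^{n\mathcal P(z)}+O(\rho^n).
\]
The pressure $\mathcal P$ is analytic and vanishes to second order at $0$, where its Hessian is the covariance matrix of $\mathbf f$. By Lemma \ref{lem:nonlattice}, the covariance of the first two coordinates is non-degenerate. By the same lemma, the sum becomes exponentially small when a non-zero imaginary vector is added to $(z_1,z_2)$. These estimates are locally uniform in that vector and in $s$.

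Fourier inversion has two consequences. First, for every unit square $B\subset\mathbb R^2$ and every small real $z$,
\begin{equation}\label{eq:local}
{\sum}^{(n)}\omega\,e^{z\cdot S_n\mathbf f}\,\mathbf 1\{(y_1,y_2)\in B\}\lesssim n^{-1}e^{n\mathcal P(z)} .
\end{equation}
Second, for bounded $r$ we have a local limit theorem. Under $n\sum^{(n)}\omega$, the pair $(y_1,y_2)$ is asymptotically distributed as $g(r)\,dy_1dy_2$, where $g$ is a positive Gaussian function. The vector $\zeta$ is asymptotically independent of this pair, with the Gaussian law conditioned on $y_1=y_2=0$. This holds uniformly on squares at distance $o(\sqrt N)$ from the origin.

\begin{lem}\label{lem:short}
There is $\eta>0$ such that, for every sufficiently large fixed $m$ and every unit square $B$ with center $(b_1,b_2)$,
\[
{\sum}^{(n)}\omega\,e^{-(1+2\eta)\eps Q_m}\,\mathbf 1\{\text{tame},\ (y_1,y_2)\in B\}\lesssim n^{-1}e^{-cr^2+s|b_1|/2}.
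\]
\end{lem}

\begin{proof}
Suppose $s_\infty<\delta$. Tameness gives $|\zeta|+|r|=o(\sqrt N)$. Let $\Gamma$ be the limiting covariance matrix plus a small multiple of the identity. Take $z=\Gamma^{-1}\zeta_0/\sqrt N$ in \eqref{eq:local}. This shows that the points with $(y_1,y_2)\in B$ and $|\zeta-\zeta_0|\le1$ have $\omega$-mass
\[
\lesssim n^{-1}\exp\big(-\tfrac12\zeta_0^T\Gamma^{-1}\zeta_0+C|\zeta_0|\big).
\]
By Lemma \ref{lem:hessian}, the form $\frac12\zeta^T\Gamma^{-1}\zeta+(1+2\eta)\eps Q_m$ is positive definite in $(\zeta,r)$ if $\eta$ is small, $m$ is large, and the multiple of the identity is small. Summing over unit balls proves the claim.

If $s_\infty=\delta$, then $\eps\to0$. Now \eqref{eq:local} bounds the mass of every unit ball by $Cn^{-1}e^{-c|\zeta_0|^2}$. The definition of $y_1$ gives $r^2\lesssim|\zeta|^2+y_1^2/N\lesssim|\zeta|^2+|y_1|$. Since $\eps Q_m=o(|\zeta|^2+r^2)$, the claim follows.
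\end{proof}

\subsection{Long words}
Let $k_0=\lceil C_0\log n\rceil$ with $C_0$ large. Then $i_{\ge k_0}(\gamma^\circ)=i_{\ge k_0}(\gamma)+o(1)$. The term $i_{\ge k_0}(\gamma)$ is non-negative, and it vanishes unless $\gamma[u]\ge2$ for some word of length $k_0$. Each letter has conditional probability at most $\rho$, so that event has $\omega$-mass $O(n^2\rho^{k_0})=O(n^{-10})$. It remains to control
\[
T_m=\big(i_{<k_0}(\gamma^\circ)-i_{<m}(\gamma^\circ)\big)/n .
\]

\begin{lem}\label{lem:long}
Let $0<\epsilon\lesssim1$. Let $\mathcal T$ be the event that $\epsilon\,\gamma[u]/n\le C(\rho^{|u|}+n^{-c})$ for all $u$. For every $b>0$, if $m$ and $n$ are large enough, then
\[
{\sum}^{(n)}\omega\,e^{b\epsilon|T_m|}\,\mathbf 1\{\mathcal T,\ (y_1,y_2)\in B\}\lesssim n^{-1}
\]
for all unit squares $B$. The implied constant does not depend on $b$.
\end{lem}

For $\epsilon=\eps$, tame geodesics satisfy $\mathcal T$.

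\begin{proof}
\textbf{Step 1.} Divide the $n$ cyclic positions into thirds, and write $\gamma^\circ=\gamma_1+\gamma_2+\gamma_3$ according to where an occurrence starts. Any quadratic form $\mathcal Q$ satisfies
\[
\mathcal Q(\gamma^\circ)=\sum_{j<j'}\mathcal Q(\gamma_j+\gamma_{j'})-\sum_j\mathcal Q(\gamma_j).
\]
By convexity we may treat these six terms separately, at the cost of increasing $b$. Each depends on at most $2n/3+O(k_0)$ consecutive letters. Given these letters, bounded distortion and \eqref{eq:local} for the remaining letters supply the factor $n^{-1}$. So it suffices to bound the exponential moment for a segment of length $n'\le n$ under $P$.

Let $e(x)$ be the indicator vector of the initial word of length $k$ of $x$, and let $Y$ be its centered Birkhoff sum. The terms of $i$ that involve words of length $k$ add up to $\frac12Y\cdot JY$. Here the symmetric matrix $J$ pairs $\lf u\rt$ with $\rt u\lf$ and $\rt\bar u\lf$, so $\|J\|\le2$. By convexity with weights $k^{-2}$, it is enough to prove
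\begin{equation}\label{eq:level}
\Ex\big[e^{\pm\lambda\,Y\cdot JY};\mathcal T\big]\lesssim1,\qquad\lambda=bk^2\epsilon/n,\quad m\le k\le k_0+1 .
\end{equation}

\textbf{Step 2.} We use Gordin's martingale approximation \cite{Gor}. Generate the segment backwards, as the stationary Markov chain $x_j$ that prepends a letter with probability $p$. Let $\mathcal L$ be its transition operator, and put
\[
U=\sum_{j\ge0}\mathcal L^j(e-\Ex e),\qquad\Delta_j=U(x_j)-\mathcal LU(x_{j-1}),\qquad M_j=\Delta_1+\dots+\Delta_j .
\]
Let $w^{(j)}$ be the word $w$ without its first $j$ letters. For $j\le k$ we have $\mathcal L^j1_w\le\rho^j1_{w^{(j)}}$. For $j\ge k$ we have $|\mathcal L^j1_w-P[w]|\lesssim P[w]\rho^{j-k}$. Hence
\[
\|U\|_{\ell^1}\lesssim k,\qquad|U_w|\lesssim k\rho^{k/2}+\sum_{j\le k/2}1_{w^{(j)}} .
\]
So $M$ is a martingale with $\|Y-M_{n'}\|\lesssim k$. On $\mathcal T$,
\begin{equation}\label{eq:load}
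\epsilon\max_w\sum_j|\Delta_j(w)|\lesssim kn\big(\rho^{k/2}+n^{-c}\big).
\end{equation}

Let $M^*(w)=\max_j|M_j(w)|$. Doob's inequality gives $\Ex\|M^*\|^2\lesssim nk^2$. Up to $O(k)$, the norm $\|M^*\|$ is a function of the letters that changes by $O(k)$ when one letter changes. Under a Gibbs measure, a function of $n$ letters with such differences bounded by $A$ is subgaussian, with variance proxy $O(nA^2)$ \cite{CG}. Therefore
\begin{equation}\label{eq:subg}
\Ex\exp\big(c\|M^*\|^2/nk^2\big)\lesssim1 .
\end{equation}

\textbf{Step 3.} With $d_j=\Delta_j\cdot JM_{j-1}$, we have
\[
Y\cdot JY=2\sum_jd_j+\sum_j\Delta_j\cdot J\Delta_j+O\big(k\|M^*\|+k^2\big).
\]
The error term is harmless by \eqref{eq:subg}.

Given the past, $d_j$ has mean zero and takes two values, whose probabilities are bounded below. So $\exp(2\lambda\sum d_j-C\lambda^2\sum d_j^2)$ has expectation at most one for every real $\lambda$. By Cauchy--Schwarz,
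\[
\Ex\big[e^{\pm\lambda\sum d_j};\mathcal T\big]^2\le\Ex\big[e^{C\lambda^2\sum d_j^2};\mathcal T\big].
\]
Now $d_j^2\lesssim k\sum_w|\Delta_j(w)|\,(JM^*)(w)^2$. So \eqref{eq:load} gives
\[
\lambda^2\sum_jd_j^2\lesssim b^2k^6\big(\rho^{k/2}+n^{-c}\big)\|M^*\|^2/n .
\]
When $m$ and $n$ are large, \eqref{eq:subg} controls this.

Finally, $\Ex[\Delta_j\cdot J\Delta_j]$ is the sum over $j\in\mathbb Z$ of the covariances of $e(x_0)$ with $Je(x_j)$. The product $e(x_0)\cdot Je(x_j)$ vanishes for $j=0$. For $j\ne0$, it vanishes unless $k-2$ letters take values dictated by letters generated earlier. So the terms with $|j|\le k$ are $O(\rho^k)$, and by mixing the others are $O(\rho^{|j|})$. The sum $\sum\Delta_j\cdot J\Delta_j$ thus has mean $O(nk\rho^k)$. It changes by $O(k^3)$ when one letter changes. So the same concentration inequality bounds its exponential moment at $\pm\lambda$.

H\"older's inequality combines the three estimates and gives \eqref{eq:level}.
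\end{proof}

\subsection{Counting geodesics}
A closed geodesic corresponds to $2n$ periodic points. Combine Lemmas \ref{lem:short} and \ref{lem:long} by H\"older's inequality, and sum over $n$. This gives
\begin{equation}\label{eq:ui}
\sum_{\gamma\text{ tame}}\omega\,\big(1+e^{-(1+\eta)\eps Q}\big)\,\mathbf 1\{(y_1,y_2)\in B\}\lesssim N^{-3/2}e^{s|b_1|/2},
\end{equation}
with Gaussian decay in $r$.

When $0\le y_2\le-Q$, we have $e^{\eps y_2}\le e^{-\eta\eps y_2}e^{-(1+\eta)\eps Q}$. So \eqref{eq:ui} lets us restrict the sum in \eqref{eq:tilt} to bounded values of $y_1$, $\eps y_2$ and $r$. The error is an arbitrarily small multiple of $\eps^{-1}N^{-3/2}$. On this range, sets of $\omega$-mass $O(N^{-10})$ can be ignored. These include the non-primitive words and, by the concentration inequality, the non-tame ones.

Since $b$ is arbitrary in Lemma \ref{lem:long}, $\eps(Q-Q_m)$ tends to zero in measure as $m\to\infty$, uniformly in the square and for large $N$. For fixed $m$ the local limit theorem applies to $\eps Q_m$. It follows that the limiting variables converge in measure, as $m\to\infty$, to a finite random variable $Q^*$, whose law depends on $r$ and $s_\infty$. If $s_\infty=\delta$ then $Q^*=0$. Integrating over $y_1\le0$ and $y_2\le-Q$, we obtain
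\[
\#\G^c(L,K)\sim\frac{e^{\Phi}}{2s\eps N^{3/2}}\int_{\mathbb R}g(r)\,\Ex_r\big[e^{-Q^*}\big]\,dr .
\]
The integral is positive, and it is finite by \eqref{eq:ui}. It is continuous in $s_\infty$, because the formula holds along every convergent sequence of parameters. Since $\Theta(s)=2\eps\sqrt{i(\nu)}$ and $L=Nl(\nu)$, this is part (b).

For part (a), take $s=\delta$ and define $N$ by $l(N\nu)=L$. Then $\omega=e^{-\delta l(\gamma)}$ and
\[
i(\gamma)=L^2/t_X^2+N(y_2+Q).
\]
There are asymptotically $e^{\delta L}/(2\delta L)$ closed geodesics of length at most $L$ \cite[Chapter 6]{PP}. Fourier inversion as above shows that among them $y_2/\sqrt N$ is asymptotically a centered Gaussian. Its variance is positive by Lemma \ref{lem:nonlattice}. Apply Lemma \ref{lem:long} with $\epsilon=n^{-c}$ and $c<\frac12$, so that $\mathcal T$ always holds. Together with \eqref{eq:local}, it gives $Q=o(\sqrt N)$ in probability. This proves part (a).

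\subsection{From geodesics to orbits}
In both cases, $\gamma/N\to\nu=\nu_{s_\infty}$ for all but a vanishing proportion of $\G^c(L,K)$. The current $\nu$ has full support. By compactness, every current near $\nu$ has intersection number $\gtrsim l(\eta)$ with every non-peripheral simple closed geodesic $\eta$.

Suppose $\gamma/N$ and $\phi\gamma/N$ are both near $\nu$. Then $\phi^{-1}$ takes a fixed filling system of simple curves to a system of bounded length. So $\phi$ lies in a finite set. After shrinking the neighborhood, we get $\phi\nu=\nu$.

In that case $\nu$ is the extremal current for both $X$ and $\phi X$. The two potentials of Lemma \ref{lem:gibbs} are then cohomologous, so $X$ and $\phi X$ have the same marked length spectrum. Thus $\phi\in\Aut(X)$.

It remains to discard the geodesics preserved by a non-trivial isometry. Give a geodesic segment the weight $s\,l$ plus the $\mu_s$-measure of the geodesics that cross it. This weight is additive and $\Aut(X)$-invariant. Since the pressure is zero, $O(e^T)$ words have weight at most $T$. A symmetric closed geodesic is determined, up to boundedly many choices, by the word of a segment of at most half its weight. So at most $e^{\Phi/2+o(N)}$ of the geodesics with $\gamma/N\to\nu$ are symmetric. Hence $\#\Oo(L,K)\sim\#\G^c(L,K)/\#\Aut(X)$.

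\subsection{The range of the parameter}\label{sec:small}

\begin{lem}\label{lem:small}
As $s\to0$,
\[
\Theta(s)=a-\frac{2\,l(\partial X)}a\,s\log\frac1s+O(s).
\]
\end{lem}

\begin{proof}
Let $Z_w(q)$ be the generating function of Lemma \ref{lem:product} for $k=0$ and branch weights $w$. The weight of a switch is at least that of each of its four branch ends. Since $E\pi^2/6=a^2/4$, formula \eqref{eq:dilog} gives
\begin{equation}\label{eq:Zw}
\beta\log Z_w(e^{-\beta})=\frac{a^2}4-\vartheta\sum_e\Li(e^{-\beta w_e})+o(1),\qquad\tfrac12\le\vartheta\le1 .
\end{equation}

Fix $s$ and let $K\to\infty$. The count just proved shows that
\[
\sum_{l(\gamma)\le L}e^{-sl(\gamma)-\beta i(\gamma)}\ge e^{(F(s)-o(1))/\beta}.
\]
Only polynomially many $w$ occur in this sum. So Lemma \ref{lem:length} and \eqref{eq:Zw} give
\[
F(s)\le\frac{a^2}4-\sum_j\min_{y\ge0}\Big(\frac{e^{-y}}2+sy\,l(\partial_j)\Big)=\frac{a^2}4-l(\partial X)\,s\log\frac1s+O(s).
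\]
In particular, $h\le a\sqrt i$ on all currents.

Conversely, put $y=\log(1/s)$. Letting $\beta\to0$ in Corollary \ref{cor:types} and \eqref{eq:Zw} gives a current $\mu'$ with all branch weights equal to $y$, and with $h(\mu')-i(\mu')\ge a^2/4-Cs$. Since $h\le a\sqrt i$, the number $i(\mu')$ is bounded. The two crossovers at a switch have equal mass, so these masses are bounded too. By \eqref{eq:upperlength}, $l(\mu')\le y\,l(\partial X)+C$. This gives the matching lower bound for $F=\Theta^2/4$.
\end{proof}

Therefore $-\Theta'$ maps $(0,\delta)$ homeomorphically onto $(t_X,\infty)$. This completes the proof of Theorem \ref{thm:asymp}. \qed

\section{From multicurves to curves}\label{sec:conn}

From now on,
\[
\beta=\frac a{2\sqrt K},\qquad\Psi(\gamma)=e^{-2\beta\max\{i(\gamma)-K,\,0\}} .
\]
The \textbf{weight} $\Psi(\M)$ of a set of multicurves is the sum of $\Psi$ over it. We show that single curves carry a proportion of order $\sqrt\beta$ of the weight.

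Formula \eqref{eq:i} holds on any train track that has the same kind of switches as $\tau$, and whose complementary regions are trigons and peripheral annuli. This is because its lifted train paths are quasi-geodesics that diverge once they separate \cite[Section 1.5]{PH}. So Lemma \ref{lem:product} and the results of this section apply to such tracks.

\subsection{Regluing}
Fix a word $u$, and suppose $\gamma[u]=n$. Cut $\gamma$ at all occurrences of $u$ and $\bar u$. This gives $n$ \textbf{pieces}, each running from one occurrence to the next, together with the components that avoid $u$ and $\bar u$.

An end of a piece is an \textbf{exit} if the piece leaves from the head of $u$ there, and an \textbf{entrance} otherwise. There are $n$ of each. Every bijection from exits to entrances gives a multicurve, where a $k$-th power counts as $k$ copies of a curve. These multicurves form the \textbf{$u$-class} of $\gamma$. They agree on all words of length at most $|u|+1$.

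\begin{lem}\label{lem:swap}
All members of a $u$-class arise from the same number of bijections. Composing a bijection with a transposition changes $i$ by at most $2n$.
\end{lem}

\begin{proof}
Let $n_1,n_2,\dots$ be the multiplicities of the distinct pieces. A system of closed paths arises from $\prod n_j!$ bijections, divided by its number of automorphisms. No closed train path is its own reverse. So the systems that represent $k$ copies of one curve correspond to the conjugacy classes of $S_k$, and their automorphism groups are the centralizers. The reciprocals of the orders of these groups add up to one. This proves the first claim.

A transposition changes $\gamma$ into $\gamma'$ at two marked occurrences of $u$. For any multicurve $\eta$, the number $\iota(\gamma,\eta)$ counts maximal common subwords at whose ends the two paths exchange sides. The number of those that contain no marked occurrence is the same for $\gamma$ and $\gamma'$. Each of the others is determined by a marked occurrence and the occurrence in $\eta$ aligned with it. So $|\iota(\gamma'-\gamma,\eta)|\le2\eta[u]$. Now take $\eta=\gamma+\gamma'$.
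\end{proof}

Choose a bijection with probability proportional to $\Psi$, and reveal the partners of the exits one at a time. By Lemma \ref{lem:swap}, when $j$ entrances remain free, each of them is chosen next with conditional probability in
\begin{equation}\label{eq:prob}
\big[\,e^{-4\beta n}/j,\ e^{4\beta n}/j\,\big].
\end{equation}

\subsection{The probability of being connected}

\begin{lem}\label{lem:conn}
Let $\M$ be a $u$-class with $n$ pieces, of which $r$ have two exits. Consider the components that contain $u$ or $\bar u$, counted with multiplicity. Let $\M_1$ consist of the members with exactly one such component, and $\M_2$ of the members in which all such components are equal.
\begin{enumerate}
\item If $n\gtrsim1/\beta$, then $\Psi(\M_1)\lesssim\sqrt\beta\,\Psi(\M)$.
\item If $r\approx n\approx1/\beta$, then $\Psi(\M_2)\gtrsim\sqrt\beta\,\Psi(\M)$.
\end{enumerate}
\end{lem}

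\begin{proof}
Let $c_r=4^r/\binom{2r}r\approx\sqrt{r+1}$, so that $c_{r-1}/c_r=1-\frac1{2r}$. As partners are revealed, the pieces join into chains. Suppose there are $j$ open chains, of which $r$ have two exits. Then $r$ of them have two entrances. We track $c_r$, and replace it by zero once a chain closes up.

If the next exit lies on a chain with an entrance, then exactly one choice closes the chain, and the other choices preserve $r$. If it lies on a chain with two exits, then $2r$ choices decrease $r$ by one, and the others preserve it. In both cases, \eqref{eq:prob} shows that the expectation is multiplied by a factor between $1-e^{4\beta n}/j$ and $1-e^{-4\beta n}/j$.

To make the errors summable, we lengthen the word as we go. For $\gamma\in\M$, put $u_0=u$. Let $u_{k+1}$ be the more frequent of $u_k\lf$ and $u_k\rt$, breaking ties to the left. Let $n_k$ and $r_k$ be the corresponding numbers of pieces, so that $n_{k+1}\ge n_k/2$. The $u_k$-classes partition $\M$, and $u_{k+1}$ and $n_{k+1}$ are constant on each of them. Let $I_k$ indicate that every component containing $u$ or $\bar u$ also contains $u_k$ or $\bar u_k$.

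Within a $u_k$-class, reveal the partners of those exits that do not continue as $u_{k+1}$. The chains that remain are the pieces for $u_{k+1}$. At each of these steps $n_k\le2j$. So if
\[
G_\pm(n)=\prod_{j=2}^n\big(1-e^{\mp8\beta j}/j\big),
\]
then the $\Psi$-average of $I_kc_{r_k}G_+(n_k)$ over the class cannot increase when $k$ is replaced by $k+1$. If $n_k\lesssim1/\beta$, the average of $I_kc_{r_k}G_-(n_k)$ cannot decrease. Also $G_\pm(n)\approx1/n$ for $n\lesssim1/\beta$.

For large $k$, both quantities equal one on $\M_1$, are at most one on $\M_2$, and vanish elsewhere. This proves (2). For (1), say $n\ge c/\beta$. Replace the first quantity by the constant $C\sqrt\beta$ for as long as $n_k\ge c/\beta$. At the first $k$ with $n_k<c/\beta$ we have $n_k\ge c/(2\beta)$, so the quantity is at most $C\sqrt\beta$ if $C$ is large. The averages are therefore still non-increasing.
\end{proof}

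\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:rate}}\label{sec:threshold}

Let $\Rr(\alpha)$ be the set of multicurves with $\alpha(\gamma)=\alpha$ that contain no boundary component. Adding boundary components does not change $i$. So the elements of $\Rr(\alpha)$ with $m_j\le M_j$ for all $j$ have generating function $Z_w$, where $w$ is the weight vector of $\alpha+\sum M_j\partial_j$. Letting all $M_j\to\infty$, we see that $\Rr(\alpha)$ has generating function $Z(q)=(q)_\infty^{-E}$.

Its weight $W=W(K)$ is therefore independent of $\alpha$. The asymptotics of partitions \cite[Chapter 6]{And} give
\begin{equation}\label{eq:W}
W\approx\sqrt\beta\,e^{\beta K}Z(e^{-\beta})\approx K^{-(E+1)/4}e^{a\sqrt K}.
\end{equation}
Let $d$ be the number of interior curves in a pants decomposition of $\S$. For $T\ge1$, the number of $\alpha$ with $l(\alpha)\le T$ is $\approx T^{2d}$. We will compare all counts with
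\[
\mathcal N=K^d\sqrt\beta\,W .
\]

\subsection{Winding around the boundary}

\begin{lem}\label{lem:wind}
Let $M\ge0$ be an integer, and let $\lambda=e^{-\beta M}/\beta$. Within $\Rr(\alpha)$, uniformly in $\alpha$,
\[
\Psi(m_j>M)\lesssim\lambda W,\qquad\Psi(m_j\le M)\lesssim e^{-c\min\{\lambda,\,\beta^{-1/2}\}}\,W .
\]
\end{lem}

\begin{proof}
By monotonicity we may assume $\lambda\le\beta^{-1/2}$. Let $q=e^{-\beta+\sqrt{-1}\,y}$ with $|y|\le\pi$. The set $\{m_j\le M\}$ has generating function $Z(q)\varrho(q)$, where by Lemma \ref{lem:product}
\[
\log\varrho(q)=-\sum_{e\subset\partial_j}\frac{q^{w_e+1}}{1-q}+O(\beta\lambda^2),\qquad\min_ew_e=M .
\]
By Fourier inversion, a set with generating function $Y(q)$ has weight $\lesssim\beta^{-1}e^{\beta K}\int|Y(q)|\,dy$. Moreover,
\[
\frac{|Z(q)|}{Z(e^{-\beta})}\le\exp\Big(-\sum_{k\ge1}e^{-\beta k}(1-\cos ky)\Big)\le\exp\big(-c\min\{y^2\beta^{-3},\beta^{-1}\}\big).
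\]
So by \eqref{eq:W}, this bound is $\lesssim W$ when $Y=Z$.

If $\lambda\le1$, then $|1-\varrho|\lesssim\lambda$. This gives the first claim, which is trivial for $\lambda\ge1$.

If $|y|\le\beta^{1.1}$, the terms of $\log\varrho$ with $w_e\le\beta^{-1.05}$ are almost real and negative, and the others are negligible. Hence $|\varrho|\lesssim e^{-\lambda/2}$ there. For larger $|y|$, the factor $\exp(-c\beta^{-0.8})$ from $Z$ outweighs $|\varrho|\le e^{C\lambda}$. This gives the second claim.
\end{proof}

\subsection{Single curves}

\begin{lem}\label{lem:spread}
Each of the following holds outside a subset of $\Rr(\alpha)$ of weight $O(e^{-c/\beta}W)$.
\begin{enumerate}
\item Some crossover occurs $\gtrsim1/\beta$ times.
\item If $l(\alpha)\le\sqrt K$ and $u$ is a fixed word containing a crossover, then $\gamma[u]\approx1/\beta$. Here the constants depend on $u$.
\end{enumerate}
\end{lem}

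\begin{proof}
Let $q=e^{-\beta}$. Since $\Psi\le e^{\beta K}q^i$, it suffices by \eqref{eq:W} to show that the exceptions have probability $O(e^{-c/\beta})$ under the weights $q^i$. Apply Lemma \ref{lem:product} in the limit $M_j\to\infty$, so that words without crossovers have infinite counts. Increasing both off-diagonal entries of a matrix by one multiplies its probability by
\[
\frac{q^{x_{\lf\rt}+x_{\rt\lf}+1}(1-q^{x_{\lf\lf}})(1-q^{x_{\rt\rt}})}{(1-q^{x_{\lf\rt}+1})(1-q^{x_{\rt\lf}+1})}.
\]
At a switch, this is at least $2$ while both off-diagonal entries are below a small multiple of $1/\beta$. This proves (1).

For (2), the event $i>2K$ is exponentially unlikely. Outside it, Lemma \ref{lem:length} shows that every word containing a crossover occurs $O(1/\beta)$ times. This includes all off-diagonal entries.

Suppose inductively that all row and column sums are $\gtrsim1/\beta$. The ratio above is at least $2$ when an off-diagonal entry is below a small multiple of $1/\beta$. It is at most $\frac12$ when a diagonal entry is. So all four entries are $\gtrsim1/\beta$, except with exponentially small probability.
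\end{proof}

A subset $\M\subset\Rr(\alpha)$ defined by conditions on the $m_j$ is a union of $u$-classes for each crossover $u$. So Lemmas \ref{lem:conn}(1) and \ref{lem:spread}(1) give
\begin{equation}\label{eq:single}
\Psi(\text{closed geodesics in }\M)\lesssim\sqrt\beta\,\Psi(\M)+e^{-c/\beta}W .
\end{equation}

\begin{lem}\label{lem:lower}
$\#\Oo(\cdot,K)\gtrsim\mathcal N$.
\end{lem}

\begin{proof}
Fix $\alpha$ with $l(\alpha)\le\sqrt K$. List the crossovers up to reversal as $u_1,u_2,\dots$. Let $\mathcal E_j\subset\Rr(\alpha)$ be the set where every component contains one of $u_1,\dots,u_j$ or its reverse. This is a union of $u_j$-classes, and the last $\mathcal E_j$ is all of $\Rr(\alpha)$.

\textbf{Step 1.} We show by downward induction that $\Psi(\mathcal E_1)\gtrsim W$. Take a $u_j$-class in $\mathcal E_j$, with $j\ge2$. Mark the pieces that contain an earlier crossover. By irreducibility and Lemma \ref{lem:spread}(2), we may assume that the numbers of pieces and of marked pieces are both $\approx1/\beta$.

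Reveal partners only for exits of unmarked chains, until no such exit is left. The number of marked chains stays constant. So by \eqref{eq:prob}, each step closes a chain with probability $O(\beta)$. With probability $\gtrsim1$ no step does, and then the multicurve lies in $\mathcal E_{j-1}$.

\textbf{Step 2.} By Lemma \ref{lem:spread}(2) again, Lemma \ref{lem:conn}(2) applies to the $u_1$-classes in $\mathcal E_1$, apart from classes of exponentially small total weight. Multiples $k\eta$ with $k\ge2$ have total weight $e^{(1/2+o(1))a\sqrt K}$ at most, because $i(k\eta)=k^2i(\eta)$. So the closed geodesics in $\Rr(\alpha)$ have weight $\gtrsim\sqrt\beta W$.

Apply this with $K$ replaced by $K-V/\beta$, for a large constant $V$. The new weight is $\gtrsim e^{-V}\sqrt\beta W$. By \eqref{eq:single}, geodesics with $i>K$ contribute $O(e^{-2V}\sqrt\beta W)$ to it. Summing over $\alpha$, we get $\gtrsim\mathcal N$ closed geodesics with $i\le K$ in which every crossover occurs $\approx\sqrt K$ times.

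\textbf{Step 3.} Let $\gamma$ be one of these, and let $\eta$ be a non-peripheral simple closed geodesic. The crossovers of $\eta$ occur with bounded gaps. So the terms of \eqref{eq:i} with $|u|=0$ give $\iota(\gamma,\eta)\gtrsim\sqrt K\,l(\eta)$. Also, each crossing with $\eta$ requires a crossover of $\gamma$ within bounded distance of the start of the common subword. Hence $\iota(\gamma,\eta)\lesssim\sqrt K\,l(\eta)$.

If both $\gamma$ and $\phi\gamma$ have these properties, then $\phi$ distorts simple lengths by a bounded factor, and so lies in a fixed finite set. Thus each orbit has been counted boundedly many times.
\end{proof}

\subsection{Representatives of orbits}

\begin{lem}\label{lem:thick}
For every $\epsilon>0$ there is $C_\epsilon$ with the following property. For large $K$, all but $O(\epsilon\mathcal N)$ orbits in $\Oo(\cdot,K)$ contain a geodesic $\gamma$ with $l(\alpha(\gamma))\le C_\epsilon\sqrt K$.
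\end{lem}

\begin{proof}
\textbf{Step 1.} We find a conformal structure $Y$ on the interior of $\S$, with punctures at its ends, such that
\begin{equation}\label{eq:EL}
\iota(\gamma,\eta)\le2\sqrt{K\,\mathrm{Ext}_Y(\eta)}
\end{equation}
for all closed curves $\eta$. Here $\mathrm{Ext}$ denotes extremal length.

Let $\gamma'=k\gamma+\gamma_0$, where $\gamma_0$ fills and $k$ is large. Put $\gamma'$ in generic minimal position. Its dual cell structure consists of $i(\gamma')$ unit squares, with the punctures among the vertices. The bands of squares are foliated by curves homotopic to the components of $\gamma'$. Averaging over these leaves shows that every representative of $\eta$ has flat length at least $\iota(\gamma',\eta)/\sqrt2$. This gives \eqref{eq:EL}.

Suppose the hyperbolic systole of $Y$ is at least $\epsilon$. By Mumford compactness, after applying a mapping class, a fixed filling system of simple curves has bounded extremal length. Smoothing does not increase intersection numbers. So \eqref{eq:EL} gives $l(\alpha(\gamma))\le C_\epsilon\sqrt K$.

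Otherwise, take a Bers pants decomposition $\Pi$ of $Y$. For small $\epsilon$ it contains the systole. A simple curve of hyperbolic length $\ell$ has extremal length at most $\frac12\ell e^{\ell/2}$ \cite{Mas}. So the intersection numbers $k_1,\dots,k_d$ of $\gamma$ with the interior cuffs satisfy
\[
k_j\lesssim\sqrt K,\qquad k_1\lesssim\sqrt{\epsilon K}.
\]
(A pants decomposition with the first property was found by Sapir \cite{Sap}.) Up to $\Mod_\S$ there are finitely many $\Pi$. We fix one and count these orbits.

\textbf{Step 2.} Make the three cuffs of each pair of pants mutually tangent along its seams. This gives a track $\tau_\Pi$ of the kind allowed in Section \ref{sec:conn}, with $E$ switches and $2E$ branches.

Inside one pair of pants, $\tau_\Pi$ is the track of Section \ref{sec:words}. So it carries every closed curve there. It also carries every essential arc, once the two ends of the arc are made to spiral in the direction of the boundary orientation. These spirals match across each cuff. Hence, after enough Dehn twists in one direction, $\gamma$ is carried by $\tau_\Pi$, and all strands crossing a given cuff run along it the same way.

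Follow a cuff in its boundary orientation.  The weight jumps by the same amount along both cuffs through a switch. The two jumps on one side of the $j$-th cuff add up to $k_j$, or to zero for a boundary cuff. These equations determine all the jumps. So the weights are determined by the $k_j$ and by one weight $t_j$ on each cuff. A further twist adds $k_j$ to $t_j$.

\textbf{Step 3.} Fix a very large integer $T$. If $k_j>0$, twist until $T\le t_j<T+k_j$. For cuffs that miss $\gamma$, including the boundary, add copies of the cuff until $t_j=T$. This does not change $i$. The resulting multicurve determines the orbit of $\gamma$, unless $\gamma$ is itself a cuff.

By Lemma \ref{lem:product}, the multicurves with any one such weight vector have total weight tending to $W$ as $T\to\infty$. There are $O(\epsilon K^d)$ vectors with $k_1,\dots,k_d>0$. Each accounts for $O(\sqrt\beta W)$ orbits, by Lemma \ref{lem:conn}(1) applied to a branch of an interior cuff. There are $O(K^{d-1})$ other vectors, and each accounts for $O(W)$ orbits. The total is $O(\epsilon\mathcal N)$ for large $K$.
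\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
The length in the theorem can be written as
\[
L=l(\partial X)\,\beta^{-1}\log\beta^{-1}+(x+O(1))\sqrt K .
\]

Suppose $x\to-\infty$. By Lemma \ref{lem:length}, a geodesic in $\Rr(\alpha)$ of length at most $L$ has $m_j\le(L-l(\alpha))/l(\partial X)$ for some $j$. The corresponding parameter in Lemma \ref{lem:wind} satisfies
\[
\lambda\gtrsim\exp\big(c|x|+c\,l(\alpha)/\sqrt K\big).
\]
Only polynomially many $\alpha$ occur. So \eqref{eq:single} and Lemma \ref{lem:wind} give
\[
\#\Oo(L,K)\lesssim\sqrt\beta\,W\sum_\alpha\exp\Big(-c\,e^{c|x|+c\,l(\alpha)/\sqrt K}\Big)+o(\mathcal N)=o(\mathcal N).
\]
By Lemma \ref{lem:lower}, the ratio tends to zero.

Suppose $x\to+\infty$, and fix $\epsilon>0$. Apart from $O(\epsilon\mathcal N)$ exceptions, each orbit has a representative with $l(\alpha)\le C_\epsilon\sqrt K$. If that representative is longer than $L$, then Lemma \ref{lem:length} gives $m_j>M$ for some $j$, where $e^{-\beta M}/\beta\to0$. By \eqref{eq:single} and Lemma \ref{lem:wind}, there are $o(\mathcal N)$ such representatives. Since $\epsilon$ is arbitrary, Lemma \ref{lem:lower} shows that the ratio tends to one. \qed

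\subsection{Proof of Theorem \ref{thm:rate}}
The properties of $\Theta$ were proved in Section \ref{sec:conseq} and Lemma \ref{lem:small}. The minimum defining $\Phi$ is attained at $s=\delta$ exactly when $L\le t_X\sqrt K$. For $t=L/\sqrt K\ge t_X$, Lemma \ref{lem:small} gives
\[
a-\frac{\Phi}{\sqrt K}=\max_s\ s\Big(\frac{2\,l(\partial X)}a\log\frac1s-t+O(1)\Big)\approx\exp\Big(-\frac{at}{2\,l(\partial X)}\Big),
\]
which is \eqref{eq:deficit}.

For the asymptotic we may pass to a subsequence. If $L=O(\sqrt K)$, it follows from Theorem \ref{thm:asymp}. If $L/\sqrt K\to\infty$, then $\Phi\sim a\sqrt K$. Lemma \ref{lem:thick} and \eqref{eq:single} give $\#\Oo(\cdot,K)\lesssim\mathcal N$, which by \eqref{eq:W} is the required upper bound. For the lower bound, $\Oo(L,K)$ eventually contains $\Oo(t\sqrt K,K)$ for each fixed $t$. Apply Theorem \ref{thm:asymp} and let $t\to\infty$. \qed

\end{document}
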